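# Attaining the Sphere-Packing Exponent at Every Rate over the Gaussian Channel with Corrupted Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reliability function of the additive white Gaussian noise channel with imperfect feedback, at every rate between zero and capacity, whenever the quality of the backward link exceeds an explicit finite threshold. The forward channel has signal-to-noise ratio (SNR) $P$ and a peak energy constraint, and block coding is allowed on the backward link. Above the threshold, the reliability function is the sphere-packing exponent, which is Pinsker's value for perfect feedback. The corruption therefore costs nothing, and no limit of vanishing noise is needed. The result covers links of finite rate, links with uniform quantization or arbitrary bounded noise, and Gaussian links. For a Gaussian link, a backward SNR of order $P\ln(2+P)$ suffices at all rates. We also prove that a threshold is unavoidable. A Gaussian link needs SNR at least $P/2$, and a noiseless link of zero rate limits the exponent to $8/9$ of the zero-rate sphere-packing value.

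## I. Introduction

Feedback leaves the capacity of the Gaussian channel unchanged, but it can make errors much rarer. When only the expected energy is limited, the Schalkwijk–Kailath scheme [2] gives doubly exponential decay of the probability of error. When the energy is limited for every realization of the noise (a *peak* energy constraint), the decay is exponential, and Pinsker [3] found the exponent. At every rate it is Shannon's sphere-packing exponent $E_{sp}(R)$ [4]. As the rate tends to zero, this is twice what is possible without feedback. Both results assume a perfect backward link.

Martins and Weissman [1] asked how much of the benefit survives when that link is corrupted. Their variants of the Schalkwijk–Kailath scheme tolerate uniform quantization and bounded noise, with a loss that disappears as the corruption vanishes. This leaves a basic question. At a fixed level of corruption and a positive rate, what is the best error exponent, and must anything be lost at all?

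We answer this question under the peak energy constraint, where the perfect-feedback exponent is finite, for backward links above an explicit threshold. Let $C=\frac12\ln(1+P)$. We show that the reliability function equals $E_{sp}(R)$ for all $0<R<C$ in each of the following cases:

- **Finite rate:** the link is noiseless, with rate above $\min\{2C,\,C+\frac32\}$ nats per use.
- **Quantization or bounded noise:** the corruption has amplitude at most $\bar\sigma$, and the backward power exceeds $e^3(1+P)\bar\sigma^2$.
- **Gaussian noise:** the backward SNR exceeds an absolute constant times $P\ln(2+P)$.

The rate-dependent thresholds that we prove are smaller. For the Gaussian link, the threshold tends to $4P$ as $R\to0$. Our scheme differs from those of [1] in that it uses block codes on the backward link and has a decoder of exponential complexity.

Above the critical rate, $E_{sp}(R)$ is attained without feedback [4]. Below it, we know of no earlier exact value of the reliability function with imperfect feedback at a positive rate. The closest work treats the peak constraint at zero rate. Xiang and Kim [10] and Burnashev and Yamamoto [11] give lower bounds for uncoded Gaussian feedback. For a fixed number of messages, the bound in [10] reaches Pinsker's value as the backward noise vanishes. Palacio-Baus and Devroye [12] give a lower bound for coded feedback and finitely many messages, and leave positive rates open. For the binary symmetric channel, noisy feedback is known to help at small positive rates [13]. Under expected power constraints, bounds are available for Gaussian links [6], [7], [9] and for rate-limited links [8].

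The proof borrows several devices. Contracting a function of the likelihoods step by step goes back to Zigangirov [14]; see also [15]. Feeding back bit positions that separate a list appears in [16], [17], and feeding back a hash of the leading message appears in [8]. The smoothed maximum is the potential of the exponential-weights method [18]. What is new is a scheme that combines these devices with no loss of exponent, in spite of feedback errors and delay.

Section II gives definitions and preliminary lemmas. Section III describes the scheme and proves the main theorem. Section IV applies it to finite rate, quantization and bounded noise, and Section V to Gaussian noise. Section VI shows that weak links fall short, and Section VII concludes.

**Notation:**

- Logarithms are natural, and $Y^t=(Y_1,\dots,Y_t)$.
- $\Lambda(x,y)=\exp(\langle x,y\rangle-\|x\|^2/2)$ is the likelihood ratio of the input $x$ against the zero input.
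- $\mathbb E_\varphi$ denotes expectation when the channel outputs are independent $N(0,1)$ variables.

## II. Preliminary Results and Definitions

The forward channel is $Y_t=X_t+W_t$, with independent $N(0,1)$ noise. The message $m$ is uniform over $M$ values. The decoder feeds a function $Q_t$ of $Y^t$ into the backward link, whose output is $U_t$. The input $X_t$ is a function of $(m,U^{t-1})$, and the decision is a function of $Y^n$. For every message and every realization we require $\sum_{t\le n}X_t^2\le nP$. We consider three links.

1. *Rate $R_{\rm b}$:* $U_t=Q_t$, and $U^t$ takes at most $e^{tR_{\rm b}}$ values for each $t$.
2. *Bounded noise:* $U_t=Q_t+S_t$, where $|S_t|\le\bar\sigma$ and $S_t$ is otherwise arbitrary. This includes a uniform quantizer with step $2\bar\sigma$.
3. *Gaussian noise:* $U_t=Q_t+S_t$, with independent $N(0,1)$ noise that is independent of $m$ and $W^n$.

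For links 2 and 3 we require $\sum_{t\le n}Q_t^2\le nP_{\rm b}$ for every realization.

Let $P_e(n,R)$ be the infimum of the probability of error over codes with $M\ge e^{nR}$. Let $\bar E(R)$ be the upper limit of $-\frac1n\ln P_e(n,R)$. When the limit exists, it is the *reliability function* $E(R)$.

**Definition II.1.** The backward link *supports* $(c,\gamma)$ if there is $c'>c$ such that, for all large $k$, it has a block code of length $k$ with these properties:

- There are at least $e^{kc'}$ words, each of energy at most $kP_{\rm b}$ in the case of links 2 and 3.
- Given the word $I$ that is sent, the decoded word has a law $p(\cdot|I)$ that depends on nothing else, and $p(I|I)\ge1-e^{-k\gamma}$.

**Definition II.2.** For $0<R<C$, let $\theta\in(0,1)$ solve
$$R=\tfrac12\ln\Big(1+\frac{\theta^2P}{\nu}\Big)=\tfrac12\ln\frac{1+\theta P}{\nu},\qquad \nu=1+\theta(1-\theta)P .$$
The solution is unique, because $\theta^2/\nu$ increases with $\theta$. Define
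$$E_{sp}=\tfrac12\big[(1-\theta)P-\ln\nu\big],\qquad \rho=\frac\nu\theta-1,\qquad s=\frac1{1+\rho},$$
$$E_0=E_{sp}+\rho R,\qquad \beta=\frac{2E_0}{P},\qquad c=s(1+\beta)E_0 .$$
These are positive functions of $R$. The first is the sphere-packing exponent in parametric form.

**Lemma II.1.** We have $\beta\le1$, $c\le\min\{2E_0,\,2C,\,C+\frac32\}$ and $E_0e^{2c}\le e^4P(\frac12+C)$. As $R\to0$, both $E_{sp}$ and $E_0$ tend to $P/2$, and $c\to0$.

**Proof:** Put $\alpha=2sE_0$ and $\eta=sP=\theta P/\nu$. Then $\beta=\alpha/\eta$ and $2c=\alpha+\beta\alpha$. By definition,
$$\alpha\le2R+(1-\theta)\eta,\qquad 2R=\ln(1+\theta\eta),\qquad(1-\theta)\eta=1-1/\nu\le\ln\nu .$$
These give three bounds:
$$\alpha\le\eta,\qquad\alpha\le\ln(1+\theta P)\le2C,\qquad\alpha\le1+\ln(1+\eta)\le1+\sqrt\eta .$$
Hence $\beta\le1$ and $\beta\alpha\le\min\{\eta,(1+\eta^{-1/2})^2\}\le3$. The bounds on $c$ follow, as does $e^{2c}\le e^4(1+\eta)$. Now use $E_0\le P/2$ and $E_0\eta=P\alpha/2\le PC$. Finally, $R\to0$ means $\theta\to0$, and $c\le\alpha\le\theta P$. $\square$

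The next lemma is Pinsker's converse [3]. We include the short proof.

**Lemma II.2.** For each of the three links, $\bar E(R)\le E_{sp}(R)$.

**Proof:** Take $0<\theta'<\theta$ and run the code on the channel $Y_t=\theta'X_t+\sqrt\nu\,W_t$. The feedback capacity of this channel is less than $R$. By Fano's inequality, the probability of error stays bounded away from zero.

Under this channel, the log-likelihood ratio against the true channel has conditional means that sum to at most $\frac n2[(1-\theta')^2P+\nu-1-\ln\nu]$. Its martingale part has variance $O(n)$. Chebyshev's inequality and a change of measure give
$$\bar E(R)\le\tfrac12\big[(1-\theta')^2P+\nu-1-\ln\nu\big].$$
The right side tends to $E_{sp}$ as $\theta'\to\theta$. $\square$

The following is a form of Gallager's random coding integral [5].

**Lemma II.3.** Let $x$ be uniform in the ball of radius $\sqrt{dP}$ in $\mathbb R^d$. Then
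$$\mathbb E_\varphi\Big[\big(\mathbb E_x\Lambda(x,y)^s\big)^{1/s}\Big]\le e^{-dE_0+o(d)} .$$

**Proof:** By Stirling's formula, the density of $x$ is at most $\exp\big(\frac d2(\ln\nu-1+\frac1\nu)+o(d)\big)$ times the density of $d$ independent $N(0,\nu P)$ variables. For that Gaussian input, direct integration gives the value $(1+s\nu P)^{-\rho d/2}$, and $s\nu=\theta$. The resulting exponent is
$$\frac\rho2\ln(1+\theta P)-\frac{1+\rho}2\Big(\ln\nu-1+\frac1\nu\Big).$$
This equals $E_0$, since $(1+\rho)(1-1/\nu)=(1-\theta)P$. $\square$

**Lemma II.4.** Let $\pi_0,\dots,\pi_j\ge0$ sum to one, with $\pi_i\le\frac12$ for $i\ge1$. There are vectors $z_i\in\mathbb R^2$ with $\|z_0\|\le1$, $\|z_i\|=1$ for $i\ge1$, and $\sum_i\pi_iz_i=0$.

**Proof:** If $\pi_0\ge\frac12$, take $z_0=((1-\pi_0)/\pi_0,\,0)$ and $z_i=(-1,0)$ for $i\ge1$. Otherwise form three classes of indices: the longest initial run of total weight at most $\frac12$, the next index, and the rest. Each class weighs at most $\frac12$, so the three weights are the side lengths of a possibly degenerate triangle. Give each class the unit direction of its side. $\square$

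**Lemma II.5.** Let $w_1\ge w_2\ge\cdots$ be finitely many positive numbers, at least $\ell$ of them. Let $H$ be the sum of $w_{i_1}\cdots w_{i_\ell}$ over ordered $\ell$-tuples of distinct indices. Then
$$\sum_{i\ge\ell}w_i\le H^{1/\ell}\le\sum_iw_i .$$

**Proof:** Sum over one index at a time. Each such sum omits at most $\ell-1$ terms. $\square$

## III. A coding scheme with corrupted feedback

Throughout this Section we fix $R$ and assume that the backward link supports $(c,2E_0)$. The main result is Theorem III.3.

The idea is as follows. Random coding reduces the combined likelihood of the messages at the sphere-packing rate, apart from a bounded number of messages that stand out. The decoder places those messages in different cells of a partition, which takes only $O(\log n)$ bits to describe. Planar control signals then drive the cells apart. This fails when one cell carries most of the weight, since its members would all send the same control signal. In the heaviest cell, a random tag therefore separates the leading message from almost all the others.

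### A. Specification of the scheme

Fix an integer $K\ge1$ and set
$$\ell=\lceil1+\rho\rceil,\qquad k=\lfloor\sqrt n\rfloor,\qquad\Delta=n^{3/4}.$$
We let $n\to\infty$ first and $K\to\infty$ last. Terms $O(\cdot)$ and $o(\cdot)$ may depend on $P$, $R$ and $K$, but not on the outputs or the random code.

The messages are the binary strings of length $\lceil nR/\ln2\rceil$. The block is divided into $K$ *epochs*. Each epoch has one idle *round* followed by $T=\lfloor n/(Kk)\rfloor-1$ active rounds, and each round has $k$ channel uses. The encoder sends zero in idle rounds and in leftover uses. In this Section, $t$ indexes rounds and $y_t\in\mathbb R^k$ is the output in round $t$.

For each round $t$ and message $m$, draw the following independently and reveal them to both ends:

- a *tag* $h_t(m)$, uniform on $\{1,\dots,\lceil e^{kc}\rceil\}$;
- for each $d\le k$, a word $x_{t,m,d}$, uniform in the ball of radius $\sqrt{dP}$ in $\mathbb R^d$.

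**Definition III.1.** A *cut* divides a set of messages in two according to the value of one bit. An *instruction* consists of three items:

1. a partition of the messages into at most $\ell^K$ *cells*, made by successive cuts;
2. a *head weight* and a *body weight* for each cell, where the weights are nonnegative multiples of $1/k$ with total one, and no head weight exceeds $\frac12$;
3. a tag value.

There are $n^{O(1)}e^{kc}$ instructions, so for large $n$ they fit into the backward code of length $k$. Surplus decoded words are read as some fixed instruction. The instruction $I_t$ for an active round $t$ is sent during round $t-1$. It may thus depend only on the outputs up to round $t-2$.

**The encoder.** The encoder uses only its message and the instruction it has just decoded. It finds the cell of largest total weight, with ties broken in a fixed way. It applies a fixed solution of Lemma II.4 to the following weights: the body weight of that cell (as $\pi_0$), its head weight, and the total weight of each other cell. The other cells weigh at most $\frac12$ each, so the lemma applies.

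The encoder then selects a vector $z$. If $m$ lies outside the heaviest cell, $z$ is the vector of its cell. If $m$ lies in the heaviest cell, $z$ is the head vector when $h_t(m)$ equals the tag value, and the body vector otherwise. It transmits
$$x_t(m,z)=\big(\sqrt{k\beta P}\,z,\ x_{t,m,d(z)},\ 0,\dots,0\big),\qquad d(z)=\big\lfloor(k-2)(1-\beta\|z\|^2)\big\rfloor .$$
This vector has energy at most $kP$, so both energy constraints always hold.

Write $z(m,J)$ for the vector selected under instruction $J$. All such vectors lie in a fixed set $\mathcal Z$ of size $n^{O(1)}$.

**The decoder.** The likelihood ratio of message $m$ against pure noise, after round $t$, is $L_t(m)=\prod_{i\le t}\xi_i(m)$. Here $\xi_t(m)=1$ in idle rounds, and in active rounds
$$\xi_t(m)=\sum_Jp(J|I_t)\,\Lambda\big(x_t(m,z(m,J)),\,y_t\big).$$
The final decision is by maximum likelihood. Note that
$$|\ln\xi_t(m)|\le\lambda_t:=\sqrt{kP}\,\|y_t\|+kP/2. \tag{1}$$

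The decoder maintains a partition in which each cell has one distinguished message, its *head*. The rest of the cell is its *body*. We call heads and bodies *parts*. Initially there is one cell, with an arbitrary head.

At the end of each epoch, every cell is *split*. The decoder marks the head and the $\ell-1$ most likely messages of the body. It separates these $\ell$ messages with $\ell-1$ cuts, each made in a piece that still holds two marked messages, on a bit where those two differ. The marked messages become the heads of the $\ell$ new cells. At most $K(\ell-1)$ bits are ever fixed in a cell, so every body has more than $\ell$ messages when $n$ is large.

To choose its instructions, the decoder gives each part a score. Put
$$A=(1+2\sqrt P)^2,\qquad D=2n\Big(\sqrt{AP/K}+\frac{P}{2K}\Big).$$

**Definition III.2.** Consider an epoch that starts after round $t_0$. The *score* of a head $m$ is $v_t(m)=\ln L_t(m)$. The score of a body $\mathcal B$ is
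$$v_t(\mathcal B)=D+\frac1s\ln\sum_{m\in\mathcal B}L_{t_0}(m)^s+\frac1{s\ell}\ln\frac{H_t(\mathcal B)}{H_{t_0}(\mathcal B)},$$
where $H_t(\mathcal B)$ is the sum in Lemma II.5 for the numbers $L_t(m)^s$, $m\in\mathcal B$.

An ordered pair of parts $(a,a')$ is *admissible* unless it consists of the same head twice. With the maximum and the sum taken over admissible pairs, define
$$\psi(v)=\max\frac{v(a)+v(a')}2,\qquad F(v)=\Delta\ln\sum\exp\frac{v(a)+v(a')}{2\Delta}.$$

We use four properties of these definitions.

- By (1), no score changes by more than $\lambda_t$ in round $t$.
- $\psi\le F\le\psi+O(\Delta)$.
- The gradient of $F$ is a probability vector on the parts. It gives each head at most $\frac12$, because a head fills at most one place in an admissible pair.
- The Hessian of $F$ is $1/\Delta$ times a covariance of pair averages. Its value on vectors $w,w'$ is therefore at most $\|w\|_\infty\|w'\|_\infty/\Delta$ in magnitude.

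The instruction $I_t$ consists of the current partition, a weight vector $\pi_t$, and the tag $h_t$ of the head of the heaviest cell. To obtain $\pi_t$, round $\nabla F(v_{t-2})$ down to multiples of $1/k$ and give the remainder to one body. In the first active round of an epoch, $v_{t-2}=v_{t-1}$ is the score vector just after the split, or the initial score vector.

### B. Two estimates on the scores

Let $\mathcal G$ be the event that the whole output sequence has energy at most $An$.

**Lemma III.1.** On $\mathcal G$, splitting does not increase $\psi$. After the last split,
$$\sum_mL(m)-\max_mL(m)\le2\ell^Ke^{\psi}, \tag{2}$$
where $L$ denotes the final likelihood ratios.

**Proof:** Call a retained head its own parent. Let the parent of every other new part be the old body that contains it. An admissible new pair has an admissible pair of parents. It therefore suffices to show that no new part scores more than its parent.

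Let the epoch run from $t_0$ to $t$. A new body $\mathcal B'\subset\mathcal B$ omits the $\ell-1$ most likely messages of $\mathcal B$. Using both inequalities of Lemma II.5,
$$\sum_{m\in\mathcal B'}L_t(m)^s\le H_t(\mathcal B)^{1/\ell}\le\Big(\sum_{m\in\mathcal B}L_{t_0}(m)^s\Big)\Big(\frac{H_t(\mathcal B)}{H_{t_0}(\mathcal B)}\Big)^{1/\ell}.$$
So the starting score of $\mathcal B'$ is at most $v_t(\mathcal B)$.

Next, let $m\in\mathcal B$ be a new head. On $\mathcal G$, the Cauchy–Schwarz inequality and $Tk\le n/K$ show that the $\lambda_i$ of the active rounds of one epoch sum to at most $D/2$. Hence
$$\ln L_t(m)\le\ln L_{t_0}(m)+D/2\le v_t(\mathcal B).$$

For (2), note that after the last split each body satisfies $\sum L\le(\sum L^s)^{1/s}\le e^{v(\mathcal B)}\le e^\psi$. Each head other than the most likely one satisfies $L\le e^\psi$, as is seen by pairing it with the most likely head. There are $2\ell^K$ parts. $\square$

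**Lemma III.2.** Let the outputs be pure noise. In every active round, conditionally on the outputs, tags and words of the earlier rounds,
$$\mathbb E\exp\langle\pi_t,\,v_t-v_{t-1}\rangle\le e^{-kE_0+o(k)} .$$

**Proof:** Write $\pi=\pi_t$ and $y=y_t$. Let $z(a)$ be the vector that $I_t$ intends for the part $a$. Outside the heaviest cell, this is the vector of its cell. Thus $\sum_a\pi(a)z(a)=0$, and $\|z(a)\|=1$ for every head.

*Step 1: averaging over the bodies.* Condition also on $y$ and on the round-$t$ tags and words of all heads. This fixes $I_t$. The variables $\xi_t(m)$ of the body messages are then independent. Every message satisfies
$$\xi_t(m)\le\Lambda\big(x_t(m,z(m,I_t)),y\big)+e^{-2kE_0}\sum_{z\in\mathcal Z}\Lambda\big(x_t(m,z),y\big). \tag{3}$$

Give each part $a$ the following *options* $(z,q)$, where $q$ is a penalty:

- the regular option $(z(a),0)$;
- a link error $(z,2)$, for any $z\in\mathcal Z$;
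- for the body of the heaviest cell only, a tag collision $(z,1+\beta)$, where $z$ is the head vector of that cell.

For a head $a=m$, put $f_a(z,y)=\Lambda(x_t(m,z),y)$. For a body $a$, put $f_a(z,y)=(\mathbb E\,\Lambda(x_t(m,z),y)^s)^{1/s}$. This expectation is over the word and is the same for all $m\in a$. Let $f_a^*$ be the maximum of $e^{-kE_0q}f_a(z,y)$ over the options of $a$.

For a head, (3) gives $\xi_t(a)\le n^{O(1)}f_a^*$. A message in the body of the heaviest cell has the announced tag with probability at most $e^{-kc}=e^{-skE_0(1+\beta)}$, independently of its words. Raise (3) to the power $s\le1$ and use subadditivity. For every body $a$ and every $m\in a$, this gives
$$\mathbb E\,\xi_t(m)^s\le n^{O(1)}(f_a^*)^s.$$
Each term of $H_t(a)$ is a product over distinct messages, so
$$\mathbb E\big[H_t(a)/H_{t-1}(a)\big]\le n^{O(1)}(f_a^*)^{s\ell}.$$
Since $\pi(a)/(s\ell)\le1$, Jensen's inequality applies. Different bodies are independent, so the conditional expectation of $\exp\langle\pi,v_t-v_{t-1}\rangle$ is at most
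$$n^{O(1)}\prod_a(f_a^*)^{\pi(a)} .$$

*Step 2: averaging over the output.* There are $n^{O(1)}$ ways to choose one option $(z'(a),q(a))$ for each part. It suffices to treat each choice separately.

Write $y=(y',y'')$ with $y'\in\mathbb R^2$. Each $f_a(z,y)$ is $\Lambda(\sqrt{k\beta P}z,y')$ times a function of $y''$. Since $\beta P/2=E_0$, a Gaussian integral gives
$$\mathbb E_\varphi\prod_a\Lambda\big(\sqrt{k\beta P}\,z'(a),y'\big)^{\pi(a)}=\exp\Big(-kE_0\min_{w\in\mathbb R^2}\sum_a\pi(a)\|z'(a)-w\|^2\Big).$$
The function of $y''$ has mean one for a head. For a body, Lemma II.3 bounds its mean by $\exp(-kE_0(1-\beta\|z'(a)\|^2)+o(k))$. By Hölder's inequality with weights $\pi$, the chosen options contribute at most $e^{-kE_0\Theta+o(k)}$, where
$$\Theta=\min_w\sum_a\pi(a)\|z'(a)-w\|^2+\sum_{a\text{ a body}}\pi(a)\big(1-\beta\|z'(a)\|^2\big)+\sum_a\pi(a)q(a).$$

*Step 3: $\Theta\ge1$.* All terms are nonnegative, because $\beta\le1$. Let $\delta$ be the total weight of the parts whose option is not regular. Each such part contributes at least $2\pi(a)$ to the last two sums. For a tag collision, this is because $(1-\beta)+(1+\beta)=2$. So $\Theta\ge1$ if $\delta\ge\frac12$.

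Suppose that $\delta<\frac12$, and keep only the regular parts in the first sum. Since $\sum_a\pi(a)z(a)=0$, we have $\|\sum_{\rm reg}\pi(a)z(a)\|\le\delta$. The first term of $\Theta$ is then at least
$$\sum_{\rm reg}\pi(a)\|z(a)\|^2-\frac{\delta^2}{1-\delta}\ \ge\ \sum_{\rm reg}\pi(a)\|z(a)\|^2-\delta .$$
A regular head has $\|z(a)\|^2=1$. A regular body has $\|z(a)\|^2+1-\beta\|z(a)\|^2\ge1$. Therefore $\Theta\ge(1-\delta)-\delta+2\delta=1$. $\square$

### C. The reliability function

**Theorem III.3.** Let $0<R<C$, and let $c$ and $E_0$ be given by Definition II.2. If the backward link supports $(c,2E_0)$, then
$$E(R)=\lim_{n\to\infty}-\frac1n\ln P_e(n,R)=E_{sp}(R).$$

The theorem asks for only a finite rate and a finite error exponent on the backward link. The instruction in a given round may be wrong with probability as large as $e^{-O(\sqrt n)}$, which is far larger than the final probability of error. Wrong instructions are tolerated because each affects one round only, and the decoder accounts for them in the likelihoods.

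**Proof of Theorem III.3:** The upper bound is Lemma II.2. For the lower bound, consider an active round $t$. Every point of the segment from $v_{t-1}$ to $v_t$ is within $\lambda_{t-1}+\lambda_t$ of $v_{t-2}$ in the maximum norm. The mean value theorem, the Hessian bound and the rounding rule give
$$F(v_t)-F(v_{t-1})\le\langle\pi_t,v_t-v_{t-1}\rangle+\frac{(\lambda_{t-1}+\lambda_t)\lambda_t}{\Delta}+O\Big(\frac{\lambda_t}k\Big).$$
On $\mathcal G$ we have $\sum_t\lambda_t^2=O(kn)$ and $\sum_t\lambda_t=O(n)$. The last two terms therefore sum to $o(n)$.

Passing between $F$ and $\psi$ costs $O(\Delta)$ per epoch, and by Lemma III.1 the splits cost nothing. Initially $\psi\le D+(1+\rho)\ln M$. Thus, on $\mathcal G$, the final value of $\psi$ satisfies
$$\psi\le D+(1+\rho)\ln M+\sum_{t\text{ active}}\langle\pi_t,v_t-v_{t-1}\rangle+o(n). \tag{4}$$

Under the true channel, $\|Y^n\|\le\sqrt{nP}+\|W^n\|$. Gaussian concentration gives $\|W^n\|\le\sqrt n+\sqrt{nP}$ except with probability $e^{-nP/2}$. Hence $\mathcal G$ fails with probability at most $e^{-nP/2}$. The maximum likelihood decoder therefore errs with probability at most
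$$e^{-nP/2}+\frac1M\,\mathbb E_\varphi\Big[\mathbf 1_{\mathcal G}\Big(\sum_mL(m)-\max_mL(m)\Big)\Big].$$

Apply (2) and (4), drop the indicator, and average over the random code. Use Lemma III.2 once for each of the $KT$ active rounds, starting from the last. Since $KTk=n-o(n)$, some deterministic code has probability of error at most
$$e^{-nP/2}+\exp\big(-n(E_0-\rho R)+D+o(n)\big).$$
Finally, $E_0-\rho R=E_{sp}\le P/2$, and $D/n\to0$ as $K\to\infty$. $\square$

## IV. Feedback with finite rate, uniform quantization or bounded noise

This Section treats links that admit error-free block codes. They include both kinds of corruption considered in [1].

**Corollary IV.1.** We have $E(R)=E_{sp}(R)$ in each of the following cases:

1. the link is noiseless, with rate $R_{\rm b}>c$;
2. the link has quantization error or noise bounded by $\bar\sigma$, and $P_{\rm b}>\bar\sigma^2e^{2c}$.

In particular, $E(R)=E_{sp}(R)$ for all $0<R<C$ if $R_{\rm b}>\min\{2C,C+\frac32\}$ in the first case, or if $P_{\rm b}>\bar\sigma^2(1+P)\min\{1+P,e^3\}$ in the second.

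**Proof:** In the first case the link supports $(c,\gamma)$ for every $\gamma$. In the second, use $N=\lfloor e^c\rfloor+1$ input levels, symmetric about zero and spaced slightly more than $2\bar\sigma$ apart. They are recovered without error, and $\ln N>c$. The largest amplitude can be made arbitrarily close to $(N-1)\bar\sigma\le\bar\sigma e^c$, so the energy constraint holds. Apply Theorem III.3 and Lemma II.1. $\square$

## V. Feedback corrupted by Gaussian noise

A Gaussian link has no error-free code, and linear schemes over such a link cannot achieve any positive rate [6]. Theorem III.3 nevertheless applies.

**Theorem V.1.** For the Gaussian link, $E(R)=E_{sp}(R)$ whenever
$$P_{\rm b}>P_{\rm b}^*(R):=\frac{4(2E_0+c)}{1-\sqrt{1-e^{-2c}}} .$$
The threshold tends to $4P$ as $R\to0$, and
$$\sup_{0<R<C}P_{\rm b}^*(R)\le16e^4\,P\big(1+\ln(1+P)\big).$$

The constant $16e^4$ is crude. At $P=1$, numerical evaluation puts the supremum near $7.3$, that is, about $8.6$ dB.

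**Proof:** Choose $c'>c$ and $r\in(\sqrt{1-e^{-2c'}},1)$ such that $P_{\rm b}(1-r)/4-c'>2E_0$. The cap of unit vectors in $\mathbb R^k$ whose inner product with a given unit vector exceeds $r$ has relative measure $(1-r^2)^{k/2}e^{o(k)}$. For large $k$, greedy selection therefore gives $\lceil e^{kc'}\rceil$ unit vectors with pairwise inner products at most $r$.

Scale these vectors to energy $kP_{\rm b}$. Each pairwise error then has probability at most $e^{-kP_{\rm b}(1-r)/4}$. By the union bound, the link supports $(c,2E_0)$, and Theorem III.3 applies.

The limit follows from Lemma II.1. Since $1-\sqrt{1-x}\ge x/2$ and $c\le2E_0$, we have $P_{\rm b}^*\le32E_0e^{2c}$. Lemma II.1 now gives the uniform bound. $\square$

## VI. Upper bounds for weak backward links

The scheme needs a link with a positive rate and a sufficiently large error exponent. In this Section we show that neither requirement can be dropped. We start with a standard change of measure.

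**Lemma VI.1.** Suppose that, under each of two laws $\mathbb P$ and $\mathbb P_*$, finitely many observations are conditionally Gaussian with unit variance given the past. Let $\delta_i$ be the difference between the two conditional means of observation $i$. If $\sum_i\delta_i^2\le2\Gamma$ on an event $\mathcal A$, then
$$-\ln\mathbb P(\mathcal A)\le\Big(\sqrt\Gamma+\sqrt{-\ln\mathbb P_*(\mathcal A)}\Big)^2 .$$

**Proof:** Write $d\mathbb P/d\mathbb P_*=e^{G-\Sigma/2}$, where $\Sigma=\sum_i\delta_i^2$ and $G$ is the sum of the $\delta_i$ times the innovations under $\mathbb P_*$. For $\mu>0$,
$$1=\big(e^{G-\Sigma/2}\big)^{\frac\mu{1+\mu}}\big(e^{-\mu G-\mu^2\Sigma/2}\big)^{\frac1{1+\mu}}e^{\mu\Sigma/2}.$$
The variable $e^{-\mu G-\mu^2\Sigma/2}$ has mean one under $\mathbb P_*$. Hölder's inequality gives $\mathbb P_*(\mathcal A)\le\mathbb P(\mathcal A)^{\mu/(1+\mu)}e^{\mu\Gamma}$. Optimize over $\mu$. $\square$

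**Theorem VI.2.** Let $0<R<C$.

1. For a noiseless link of rate $R_{\rm b}<R$, we have $\bar E(R)\le\big(\frac23\sqrt P+\sqrt{R_{\rm b}}\big)^2$.
2. For the Gaussian link, $\bar E(R)\le\frac14P+\frac12P_{\rm b}$.

Recall that $E_{sp}(R)\to P/2$ as $R\to0$. At small rates, a noiseless link must therefore have $R_{\rm b}\ge R$ to attain $E_{sp}(R)$. The proof of part 1 also covers $e^{o(n)}$ possible feedback sequences, and then gives the bound $4P/9$ at every positive rate.

A Gaussian link must have $P_{\rm b}\ge P/2$ to attain $E_{sp}$ at all rates. The uniform threshold of Theorem V.1 thus has the right order for bounded $P$, and is within a factor $O(\ln P)$ of the right order for large $P$. The test law used in part 2 is a variant of one in [7].

**Proof of Theorem VI.2:** Discard the worse half of the messages. Each remaining message has at most twice the average probability of error. Here $t$ again indexes channel uses, and $X_t(m)$ is the input that message $m$ would produce from $U^{t-1}$.

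*Part 1.* For each $m$, run the system with $Y_t=X_t(m)/3+W_t$. Let $\tau$ be the first time at which $\sum_{t\le\tau}X_t(m)^2>2nP/3$. If there is none, set $\tau=n+1$ and $X_\tau(m)=0$. Record the triple $(\tau,U^{\tau-1},\lfloor X_\tau(m)\rfloor)$.

There are at most $e^{nR_{\rm b}+o(n)}$ possible records. So each message has a record of probability at least $e^{-nR_{\rm b}-o(n)}$. Since $R_{\rm b}<R$, one such record $(\tau,u,j)$ is shared by $N$ messages, where $N\to\infty$.

On the event $\mathcal U=\{U^{\tau-1}=u\}$, the inputs of these messages before time $\tau$ are fixed vectors of energy at most $2nP/3$. The sum of these vectors has nonnegative squared norm. Hence two of them, say $x_1$ and $x_2$ for messages 1 and 2, satisfy $\langle x_1,x_2\rangle\ge-nP/(N-1)=-o(n)$. On $\mathcal U$, the two inputs at time $\tau$ differ by less than one, and each message has at most $nP/3$ energy left afterwards. Therefore
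$$\sum_{t\ge\tau}\big(X_t(1)-X_t(2)\big)^2\le1+\tfrac43nP .$$

Let $\mathbb P_*$ give $Y_t$ the mean $X_t(1)/3$ for $t<\tau$, and the mean $(X_t(1)+2X_t(2))/3$ for $t\ge\tau$. Then $\mathbb P_*(\mathcal U)\ge e^{-nR_{\rm b}-o(n)}$. On $\mathcal U$, up to $o(n)$, the sums $\sum\delta_t^2$ against the true laws of messages 1 and 2 are respectively at most
$$\Big(\frac49\cdot\frac23+\frac49\cdot\frac43\Big)nP=\frac89nP,\qquad\Big(\frac{10}9\cdot\frac23+\frac19\cdot\frac43\Big)nP=\frac89nP .$$
For one of the two messages, the event that $\mathcal U$ occurs and this message is not decoded has $\mathbb P_*$-probability at least $\mathbb P_*(\mathcal U)/2$. Apply Lemma VI.1 with $\Gamma=4nP/9+o(n)$.

*Part 2.* Fix $N$ messages, and let $U^n$ be pure noise. For every realization, some pair of them has inputs at squared distance at most $2nPN/(N-1)$. So one fixed pair, say 1 and 2, has this property on an event $\mathcal U$ of probability at least $N^{-2}$.

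Let $\mathbb P_*$ give $U_t$ the mean zero and $Y_t$ the mean $(X_t(1)+X_t(2))/2$. On $\mathcal U$, against the true law of either message,
$$\sum\delta_i^2\le\frac{nPN}{2(N-1)}+nP_{\rm b}.$$
Conclude with Lemma VI.1 as in part 1, and then let $N\to\infty$. $\square$

## VII. Conclusions

Under a peak energy constraint, a backward link of fixed, finite quality gives the Gaussian channel the full reliability of perfect feedback at every rate below capacity. This holds for finite rate, quantization, bounded noise and Gaussian noise. Sufficiently weak links provably lose exponent.

Our thresholds are sufficient but are not shown to be sharp, and the reliability function below them remains open. It is also open whether $E_{sp}(R)$ can be attained below the critical rate with the symbol-by-symbol backward encoding of [1], or with a corrupted link and a decoder of polynomial complexity.
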